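\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sEnd}{\mathscr{E}\mathit{nd}}
\newcommand{\sHom}{\mathscr{H}\mathit{om}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
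\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheoremstyle{para}{9pt}{3pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\title{Grothendieck--Lefschetz for vector bundles via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Dao, \v{C}esnavi\v{c}ius showed that a vector bundle
$\sV$ on the punctured spectrum $U_R$ of a local complete intersection $R$ of
dimension $\ge 4$ is free precisely when
$\depth_R(\End_R(\Gamma(U_R,\sV)))\ge 4$. The case of rank one is the
Grothendieck--Lefschetz theorem of SGA 2. We give a short proof of the full
statement, mixed characteristic included, that uses neither algebraization
theorems nor the previously known case of regular $R$. Instead, we lift finitely
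many sections to one infinitesimal thickening and apply Taylor's formula to their
determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{The theorem of \v{C}esnavi\v{c}ius}

\begin{pp}[From line bundles to vector bundles]
Let $R$ be a Noetherian local ring that is a complete intersection of dimension
$\ge4$, and let $U_R$ be its punctured spectrum. Grothendieck proved in
\cite[XI, 3.13 (ii)]{SGA2} that $\Pic(U_R)=0$. Bundles of higher rank need not be
free, but Dao conjectured in \cite[7.2.2]{Dao13} that the free ones are singled
out by a depth condition that holds automatically in rank one. \v{C}esnavi\v{c}ius
proved this in \cite[Thm.~2.3]{Ces20}. The purpose of this note is to give a
simpler proof of his result.
\end{pp}

\begin{thm}[Theorem \ref{main}]\label{main-ann}
For a local complete intersection $R$ of dimension $\ge4$, a vector bundle $\sV$
on $U_R$ is free if and only if
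\[
\depth_R(\End_R(\Gamma(U_R,\sV)))\ge4 .
\]
\end{thm}

\begin{pp}[The method of proof]
The depth condition says that $H^1(U_R,\sEnd(\sV))$ and $H^2(U_R,\sEnd(\sV))$
vanish. After completing, we write $R=S/I$ for a power series ring $S$ in
variables $x_1,\dotsc,x_e$. As in \cite{Ces20}, the vanishing of $H^2$ lets us
lift $\sV$ to infinitesimal thickenings, in our case to the punctured spectra of
all the $S/I^{n+1}$.

At the corresponding point, the proof in \cite{Ces20} algebraizes the lifts by the
Lefschetz theorems \cite[X, 2.1]{SGA2}, one equation of $R$ at a time. It
transfers the depth condition to the algebraization with the help of the
finiteness theorem \cite[VIII, 2.3]{SGA2} and the semicontinuity of codepth,
extends the resulting bundle over the missing points by induction, and ends with
the theorem of Huneke--Wiegand for regular rings \cite[Cor.~2.9]{HW97}.

We replace all of these steps by a direct construction of a basis. By the Hilbert
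basis theorem, many sections of $\sV$ and $\sV^\vee$ lift to every thickening.
Pairing such sections and taking the determinant gives a power series $g(x)$, one
of whose Taylor coefficients is a unit. The vanishing of $H^1$ says that the
lifted bundle does not change under the infinitesimal translation $x\mapsto x+t$,
so the sections have Taylor expansions too. Consequently, every Taylor coefficient
of $g$ is a sum of determinants formed from sections of $\sV$ and $\sV^\vee$. One
of these determinants must be a unit, and then $\sV$ is free. No formal scheme, no
Tor-rigidity, and no induction on the number of equations is involved, and
Grothendieck's theorem is reproved along the way.
\end{pp}

\begin{pp}[Earlier work]
The idea of lifting over $U_R$ is due to Grothendieck in rank one and to
\v{C}esnavi\v{c}ius in general. For line bundles, Grothendieck's proof was
simplified by Call and Lyubeznik \cite{CL94}. The case
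$\depth_R(\Gamma(U_R,\sV))\ge3$ of Theorem \ref{main-ann} is \cite[7.2.3]{Dao13},
and further freeness criteria in terms of local cohomology may be found in
\cite{HW97} and \cite{ACS26}.

The ingredients of our argument also have precedents. Lemma \ref{lift} is a
special case of the Noetherian argument behind the theorem on formal functions
(compare with \cite[$0_{\mathrm{III}}$, 13.7.7]{EGAIII} and \cite[IX]{SGA2}), and
we prove it in full. Splitting criteria on $\bP^n$ in terms of $H^1$ of twists of
$\sEnd(\sV)$ are due to Kempf \cite{Kem90}, Luk--Yau \cite{LY93}, and Mohan Kumar.
The use of this vanishing to trivialize a bundle along infinitesimal neighborhoods
goes back to Kempf and Mohan Kumar, see \cite{CT06} and \cite[\S3]{BCT09}. Finally,
differentiating until a unit appears is the classical way to show that a coherent
module with a connection on a smooth variety in characteristic $0$ is locally free
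\cite[8.8]{Kat70}. Our contribution is Proposition \ref{taylor}, which makes this
last device work over a singular ring and in any characteristic.
\end{pp}

\begin{pp}[Notation and standard facts]\label{conv}
For a Noetherian local ring $(R,\fm)$, we set $U_R:=\Spec(R)\setminus\{\fm\}$. We
call $R$ a \emph{complete intersection} if $\wh R$ is a regular local ring modulo
a regular sequence, in which case $R$ is Cohen--Macaulay. A finite $R$-module $N$
is (S$_4$) if $\depth(N_\fp)\ge\min(4,\dim(N_\fp))$ for all primes $\fp$, and the
zero module has infinite depth. Apart from basic commutative algebra and flat base
change for cohomology, we use only the following.
\begin{enumerate}[label={\upshape(\alph*)},ref={\upshape(\alph*)}]
\item\label{qaff} The scheme $U_R$ is quasi-affine. Thus, a quasi-coherent sheaf
$\sF$ on $U_R$ is the restriction of the sheaf associated to $\Gamma(U_R,\sF)$,
and in particular is globally generated.

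\item\label{loc} For an $R$-module $N$, there is an exact sequence
\[
0\to H^0_\fm(N)\to N\to\Gamma(U_R,\wt N)\to H^1_\fm(N)\to0,
\]
and $H^i(U_R,\wt N)\cong H^{i+1}_\fm(N)$ for $i\ge1$. A finite $N$ has depth
$\ge r$ if and only if $H^i_\fm(N)=0$ for $i<r$ (see \cite[II and III]{SGA2}).

\item\label{cohen} A complete Noetherian local ring $R$ is of the form $S/I$ with
$S=\Lambda[[x_1,\dotsc,x_e]]$, where $\Lambda$ is a field or a complete discrete
valuation ring. If $R$ is a complete intersection, then $I$ is generated by a
regular sequence $f_1,\dotsc,f_c$, and
$\bigoplus_{n\ge0}I^n/I^{n+1}\cong R[T_1,\dotsc,T_c]$ with $T_i$ the class of
$f_i$ (see \cite[\S29, Thm.~21.2, Thm.~16.2]{Mat89}).

\item\label{obs} For a closed subscheme $Y\subset Y'$ defined by a square-zero
ideal $\sJ$, a vector bundle $\sW$ on $Y$ lifts to a vector bundle on $Y'$ if
$H^2(Y,\sEnd(\sW)\otimes\sJ)=0$ (see \cite[8.5.3 (b)]{Ill05}).
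\end{enumerate}
\end{pp}

\section{The Grothendieck--Lefschetz theorem without algebraization}

Our basis will be built from sections that lift to all thickenings. To know that
there are enough of these, we need the following elementary finiteness statement.

\begin{lemma}\label{fin}
Let $(R,\fm)$ be a Noetherian local ring of depth $\ge3$ and let $\sV$ be a vector
bundle on $U_R$. The rank of $\sV$ is constant, the $R$-module $\Gamma(U_R,\sV)$ is
finite, and $H^1(U_R,\sV)$ is of finite length.
\end{lemma}

\begin{proof}
By \S\ref{conv}~\ref{loc}, we have $\Gamma(U_R,\sO)=R$ and $H^1(U_R,\sO)=0$. In
particular, $U_R$ is connected, so the rank is constant. By dualizing a surjection
$\sO^b\to\sV^\vee$, we get an exact sequence of vector bundles
\[
0\to\sV\to\sO^b\to\sQ\to0 .
\]
Thus, $\Gamma(U_R,\sV)\subset R^b$ is finite. For the same reason,
$\Gamma(U_R,\sQ)$ is finite, and hence so is its quotient $H^1(U_R,\sV)$. The
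latter is a local cohomology module, so it is killed by a power of $\fm$.
\end{proof}

\begin{pp}[Towers of lifts]\label{setup}
In Lemma \ref{lift} and Proposition \ref{taylor}, we let $R=S/I$ be a complete
intersection of dimension $\ge3$, with $S=\Lambda[[x_1,\dotsc,x_e]]$ and
$I=(f_1,\dotsc,f_c)$ as in \S\ref{conv}~\ref{cohen}. We set
\[
U:=U_R\qquad\text{and}\qquad U_n:=U_{S/I^{n+1}}\quad\text{for}\quad n\ge0 .
\]
These schemes have the same underlying space, which we omit from the notation for
cohomology. The $S$-module $S/I^{n+1}$ is a successive extension of copies of $R$,
so it has depth $\ge2$ and
\begin{equation}\label{hartogs}
\Gamma(\sO_{U_n})=S/I^{n+1}.
\end{equation}
A \emph{tower of lifts} of a vector bundle $\sV$ on $U$ is a sequence of vector
bundles $\sV_n$ on $U_n$ with $\sV_0=\sV$, together with isomorphisms
$\sV_{n+1}|_{U_n}\cong\sV_n$.
\end{pp}

\begin{lemma}\label{lift}
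For a tower of lifts $(\sV_n)$ of $\sV$, there is an $N\ge0$ such that every
element of $\fm^N\Gamma(\sV)$ lifts to $\Gamma(\sV_n)$ for every $n$.
\end{lemma}

\begin{proof}
Set $H:=H^1(\sV)$ and $P:=R[T_1,\dotsc,T_c]$, and let $M_n\subset\Gamma(\sV)$ be
the image of $\Gamma(\sV_n)$. The graded pieces $P_n\cong I^n/I^{n+1}$ are
$R$-free, so for $n\ge1$ the exact sequence
\begin{equation}\label{ses}
0\to\sV\otimes_RP_n\to\sV_n\to\sV_{n-1}\to0
\end{equation}
has an $S$-linear connecting map
$\partial_n\colon\Gamma(\sV_{n-1})\to H\otimes_RP_n$. By Lemma \ref{fin}, some
$\fm^a$ kills $H$, so $\fm^aM_{n-1}\subset M_n$ and
$\fm^{an}\Gamma(\sV)\subset M_n$. Hence it suffices to show that the decreasing
sequence $(M_n)$ stabilizes.

Multiplication by $f_i$ maps \eqref{ses} to its counterpart for $n+1$ and induces
multiplication by $T_i$ on the left terms. Therefore,
\[
\partial_{n+1}(f_iv)=T_i\,\partial_n(v)\qquad\text{for}\qquad
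v\in\Gamma(\sV_{n-1}),
\]
and $\bigoplus_{n\ge1}\im(\partial_n)$ is a graded submodule of the finite
$P$-module $H\otimes_RP$. Since $P$ is Noetherian, this submodule is generated in
degrees $\le q$ for some $q\ge1$. For $n\ge q$ and $v\in\Gamma(\sV_n)$, we may then
write $\partial_{n+1}(v)=\sum_iT_i\,\partial_n(v_i)$ with
$v_i\in\Gamma(\sV_{n-1})$. The section $v-\sum_if_iv_i$ is killed by
$\partial_{n+1}$, so it lifts to $\sV_{n+1}$, and it has the same image in
$\Gamma(\sV)$ as $v$. Thus, $M_{n+1}=M_n$ for $n\ge q$.
\end{proof}

Since $N$ does not depend on $n$, we may choose sections first and the order of the
thickening afterwards. This is what makes the following argument possible.

\begin{prop}\label{taylor}
In the setting of \S\ref{setup}, a vector bundle $\sV$ on $U$ that has a tower of
lifts $(\sV_n)$ and satisfies $H^1(U,\sEnd(\sV))=0$ is free.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\sV$. For $r$-tuples $s=(s_j)$ of sections of a vector
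bundle and $\lambda=(\lambda_i)$ of sections of its dual, we set
\[
\Delta(s,\lambda):=\det\bigl(\lambda_i(s_j)\bigr)_{1\le i,j\le r}.
\]
This function is linear in each of its $2r$ arguments and commutes with pullback.
It suffices to find tuples for $\sV$ such that $\Delta(s,\lambda)\in R^\times$:
then the composite $\sO^r\xrightarrow{s}\sV\xrightarrow{\lambda}\sO^r$ is
invertible, so $\sO^r$ is a direct summand of $\sV$ of full rank.

\smallskip
\emph{Step 1: a determinant with a unit coefficient.}
Let $\pi$ generate the maximal ideal of $\Lambda$ (so $\pi=0$ if $\Lambda$ is a
field). Since $\dim(R/\pi R)>0$, there is a point $u\in U$ at which $\pi$ vanishes.
By global generation, there are tuples $s$ in $\Gamma(\sV)$ and $\lambda$ in
$\Gamma(\sV^\vee)$ that give bases of the fibers at $u$. We multiply them by a high
power of an element of $\fm$ that does not vanish at $u$. By Lemma \ref{lift},
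applied to $(\sV_n)$ and to $(\sV_n^\vee)$, they then lift to every $U_n$.

The element $\delta:=\Delta(s,\lambda)\in R$ does not vanish at $u$, so
$\delta\notin\pi R$. By the Krull intersection theorem, we may fix an $n$ with
\[
\delta\notin\pi R+\fm^{n+1}.
\]
Choose lifts $\wt s$ in $\Gamma(\sV_n)$ and $\wt\lambda$ in $\Gamma(\sV_n^\vee)$.
By \eqref{hartogs}, the function $\Delta(\wt s,\wt\lambda)$ is the class of a power
series $g=\sum_\alpha g_\alpha x^\alpha\in S$. Since $g$ maps to $\delta$, it does
not lie in $\pi S+(x_1,\dotsc,x_e)^{n+1}$. In other words,
\begin{equation}\label{unit}
g_\alpha\in\Lambda^\times\quad\text{for some multi-index $\alpha$ with}\quad
|\alpha|\le n .
\end{equation}

\smallskip
\emph{Step 2: translation.}
Let $\bar x_i\in\fm$ be the image of $x_i$, and consider the local
$\Lambda$-algebra map
\[
\tau\colon S\to B:=R[t_1,\dotsc,t_e]/(t)^{n+1},\qquad x_i\mapsto\bar x_i+t_i,
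\]
where $(t):=(t_1,\dotsc,t_e)$. It exists because $B$ is a complete local ring.
Modulo $(t)$, it is the projection $S\to R$, so $\tau(I)\subset(t)$ and
$\tau(I^{n+1})=0$. Hence $\tau$ defines a morphism $U_B\to U_n$ that extends the
inclusion $U\subset U_n$.

The vector bundles $\sV\otimes_RB$ and $\tau^*\sV_n$ on $U_B$ both restrict to
$\sV$ on $U$. The graded pieces of the finite $(t)$-adic filtration of
$\sH:=\sHom(\sV\otimes_RB,\tau^*\sV_n)$ are therefore finite direct sums of copies
of $\sEnd(\sV)$. By our assumption, $H^1((t)\sH)=0$, so $\mathrm{id}_\sV$ lifts to
a global section of $\sH$. Since $(t)$ is nilpotent, this lift is an isomorphism
\begin{equation}\label{rigid}
\sV\otimes_RB\xrightarrow{\ \sim\ }\tau^*\sV_n .
\end{equation}

\smallskip
\emph{Step 3: comparison of coefficients.}
The ring $B$ is $R$-free on the monomials $t^\beta$ with $|\beta|\le n$. Thus,
using \eqref{rigid} and its dual, we may write
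\[
\tau^*\wt s_j=\sum_\beta s_{j,\beta}\,t^\beta,\qquad
\tau^*\wt\lambda_i=\sum_\beta\lambda_{i,\beta}\,t^\beta
\qquad\text{with}\quad s_{j,\beta}\in\Gamma(\sV),\quad
\lambda_{i,\beta}\in\Gamma(\sV^\vee).
\]
We now look at the coefficient of $t^\alpha$ in the equality
\[
\tau(g)=\Delta(\tau^*\wt s,\tau^*\wt\lambda)\qquad\text{in}\qquad
\Gamma(\sO_{U_B})=B .
\]
Modulo $\fm B$, the map $\tau$ sends $x_i$ to $t_i$. So the coefficient on the left
is congruent to $g_\alpha$ modulo $\fm$, and by \eqref{unit} it is a unit of $R$.
By multilinearity, the coefficient on the right is a finite sum of elements
$\Delta(s',\lambda')\in R$ with $s'$ a tuple in $\Gamma(\sV)$ and $\lambda'$ a
tuple in $\Gamma(\sV^\vee)$. Since $R$ is local, one of these elements is a unit.
\end{proof}

All that remains is to read the depth condition cohomologically.

\begin{thm}\label{main}
Let $(R,\fm)$ be a local complete intersection of dimension $\ge4$, with the open
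immersion $j\colon U_R\hookrightarrow\Spec(R)$. For a vector bundle $\sV$ on $U_R$,
the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)},ref={\upshape(\roman*)}]
\item\label{m1} $\sV$ is free;
\item\label{m2} $j_*(\sEnd(\sV))$ is {\upshape(S$_4$)};
\item\label{m3} $\depth_R(\End_R(\Gamma(U_R,\sV)))\ge4$;
\item\label{m4} $H^1(U_R,\sEnd(\sV))=H^2(U_R,\sEnd(\sV))=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\sV\ne0$. By Lemma \ref{fin}, the $R$-modules
$M:=\Gamma(U_R,\sV)$ and $E:=\Gamma(U_R,\sEnd(\sV))$ are finite, and $E$ is
supported on all of $\Spec(R)$. The sheaf associated to $E$ is $j_*(\sEnd(\sV))$.
Moreover, $E=\End_R(M)$: by \S\ref{conv}~\ref{qaff}, taking global sections and
passing to the associated sheaf on $U_R$ are inverse bijections between the
endomorphisms of $\sV$ and those of $M$. Since $R$ is Cohen--Macaulay of dimension
$\ge4$, we get \ref{m1}$\Rightarrow$\ref{m2}$\Rightarrow$\ref{m3}. The implication
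\ref{m3}$\Rightarrow$\ref{m4} is \S\ref{conv}~\ref{loc} applied to $E$.

Assume \ref{m4}. By flat base change, the pullback of $\sV$ to $U_{\wh R}$ also
satisfies \ref{m4}, and its module of sections is $M\otimes_R\wh R$. If this
pullback is free, then so are $M\otimes_R\wh R$, then $M$, and finally $\sV$. Thus,
we may assume that $R$ is complete and use the notation of \S\ref{setup}. By
\S\ref{conv}~\ref{obs}, a lift $\sV_n$ of $\sV$ to $U_n$ lifts further to
$U_{n+1}$, because
\[
H^2\bigl(U,\sEnd(\sV)\otimes_RI^{n+1}/I^{n+2}\bigr)\cong
H^2(U,\sEnd(\sV))\otimes_RI^{n+1}/I^{n+2}=0 .
\]
Hence $\sV$ has a tower of lifts, and Proposition \ref{taylor} shows that it is
free.
\end{proof}

\section{The role of the assumptions}

Neither the bound on the dimension nor the bound on the depth in Theorem \ref{main}
may be lowered to $3$, see \cite[\S3]{Ces20}. Two standard examples over a field
$k$ show that Proposition \ref{taylor} likewise needs both of its assumptions on
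$\sV$.

\begin{pp}[The lifts are needed]
As in \cite[3.1]{Ces20}, we use the quadric cone, here
$R:=k[[x,y,z,w]]/(xy-zw)$. Since $U_R$ is regular, the height one prime $(x,z)$
defines a line bundle $\sL$ on $U_R$. The quotient $R/(x,z)$ has depth $2$, so
$(x,z)$ has depth $3$ and equals $\Gamma(U_R,\sL)$. This ideal is not principal, so
$\sL$ is not free, even though $H^1(U_R,\sEnd(\sL))=H^1(U_R,\sO)=0$.
\end{pp}

\begin{pp}[The vanishing of $H^1$ is needed]
If $I=0$, then every $\sV$ has a tower of lifts, so Proposition \ref{taylor}
recovers the theorem of Huneke--Wiegand for the regular rings
$\Lambda[[x_1,\dotsc,x_e]]$ of dimension $\ge3$. Nonfree bundles do exist in this
case: for $R:=k[[x_1,\dotsc,x_e]]$ with $e\ge3$, the kernel $\sV$ of
$(x_1,\dotsc,x_e)\colon\sO_{U_R}^e\to\sO_{U_R}$ has $H^1(U_R,\sV)\cong k\neq0$.
\end{pp}

\section{Splitting on projective complete intersections}

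For completeness, we deduce the global criterion \cite[Thm.~4.1]{Ces20}. As in that
paper, we pass to the vertex of the affine cone.

\begin{thm}\label{global}
Let $k$ be a field and let $X\subset\bP^n_k$ be a global complete intersection of
dimension $\ge3$. A vector bundle $\sV$ on $X$ is a direct sum of line bundles of
the form $\sO(a)$ if and only if
\begin{equation}\label{cond}
H^1(X,\sEnd(\sV)(i))=H^2(X,\sEnd(\sV)(i))=0\qquad\text{for all}\qquad i\in\bZ .
\end{equation}
\end{thm}

\begin{proof}
Write $X=\Proj(A)$, where $A$ is the quotient of $k[x_0,\dotsc,x_n]$ by a
homogeneous regular sequence, and let $\fm\subset A$ be the irrelevant ideal. The
local ring $R:=A_\fm$ is a complete intersection of dimension $\ge4$. Annihilators
of homogeneous elements are homogeneous ideals, so a graded $A$-module vanishes as
soon as its localization at $\fm$ does.

The projection $\Spec(A)\setminus\{\fm\}\to X$ is affine, and the pushforward of
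its structure sheaf is $\bigoplus_{i\in\bZ}\sO_X(i)$. Thus, by flat base change,
the pullback $\sF_R$ to $U_R$ of a vector bundle $\sF$ on $X$ satisfies
\[
H^q(U_R,\sF_R)\cong\Bigl(\bigoplus_{i\in\bZ}H^q(X,\sF(i))\Bigr)_\fm
\qquad\text{for}\qquad q\ge0 .
\]
By Theorem \ref{main}, it follows that \eqref{cond} holds if and only if $\sV_R$ is
free. This is certainly the case if $\sV$ is a direct sum of bundles $\sO(a)$.

Conversely, suppose that $\sV_R$ is free, and set
$M:=\bigoplus_{i\in\bZ}\Gamma(X,\sV(i))$, so that $M_\fm\cong\Gamma(U_R,\sV_R)$ is
finite free over $R$. Homogeneous lifts of a homogeneous basis of $M/\fm M$ give a
graded map $\bigoplus_jA(a_j)\to M$ that is bijective after localization at $\fm$.
Its kernel and cokernel are graded, so they vanish. On passing to the associated
sheaves on $X$, we get $\bigoplus_j\sO(a_j)\cong\sV$.
\end{proof}

\end{document}
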